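\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\XS}{\mathsf{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\st}[1]{\mathsf{#1}}
\newcommand{\tr}[2]{\xrightarrow{\,#1\,\mid\,#2\,}}
\DeclareMathOperator{\Card}{Card}

\title{Undecidable problems in substitution shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that topological mixing and topological weak mixing are undecidable
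for substitution shifts. More precisely, mixing is $\Pi^0_3$-complete and
weak mixing is $\Pi^0_2$-complete. This holds already for morphisms on four
letters, obtained by adding one letter to a primitive morphism, whose shifts
are irreducible, aperiodic and of linear complexity. It answers the question
of B\'eal, Perrin and Restivo on the existence of natural undecidable
problems for substitution shifts. We also construct a single substitution
shift whose Cartesian square has an undecidable reachability problem.
\end{abstract}

\tableofcontents

\section{Introduction}

A substitution shift is described by finitely many words, and a long series
of results shows how to compute its properties from these words. B\'eal,
Perrin and Restivo \cite{BPR} decide aperiodicity, periodicity and
recognizability for arbitrary morphisms. They also decide irreducibility and
minimality when the language of the morphism is extendable. Conjugacy and
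factorization are decidable for minimal substitution shifts
\cite{DurandLeroy}, and one can test whether the language of a morphism
meets a given regular language \cite{Salo}.

Two questions are raised in the introduction of \cite{BPR}. Is there any
natural undecidable problem on substitution shifts? Can their properties be
formulated in a decidable logic, as is the case for automatic sequences
\cite{BHMV}?

We answer the first question with two classical conjugacy invariants which
strengthen irreducibility. A shift space is irreducible if any two words of
its language can be joined by some word. It is mixing if they can be joined
by words of every large length. It is weakly mixing if its Cartesian square
is irreducible.

We show that weak mixing (Theorem~\ref{theoremWeak}) and mixing
(Theorem~\ref{theoremMixing}) are undecidable for substitution shifts, and we
find their exact place in the arithmetical hierarchy. The first is
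$\Pi^0_2$-complete and the second is $\Pi^0_3$-complete. These are the upper
bounds given by the definitions. Thus both problems are as hard for
substitution shifts as for arbitrary shift spaces given by an algorithm
deciding their language.

The morphisms that we use are very close to being primitive. They act on four
letters and their restriction to three of them is primitive. Their shifts are
irreducible, aperiodic, of linear complexity, and have only one minimal
subshift (Proposition~\ref{propositionFamily}).

This is in sharp contrast with the cases studied so far. For the shift
generated by an automatic sequence, both properties can be written in the
decidable logic of \cite{BHMV}. For a primitive morphism, weak mixing amounts
to the absence of non-constant continuous eigenfunctions. The eigenvalues
were described in \cite{Host} and \cite{FMN}, and an algorithm computing them
is given in \cite{Mercat}. The study of mixing for primitive morphisms goes
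back to Dekking and Keane \cite{DekkingKeane}. On two letters, Kenyon, Sadun
and Solomyak \cite{KSS} proved that it is equivalent to weak mixing when the
second eigenvalue of the matrix does not have modulus~$1$. No criterion of
this kind can cover all morphisms, since mixing remains $\Pi^0_3$-complete
among weakly mixing substitution shifts.

Our results also bear on the second question. Bartholdi \cite{Bartholdi} has
recently obtained, for growing morphisms, a decidable first-order logic which
speaks of points and orbits, but does not quantify over powers of the shift.
In the other direction, it is classical that Presburger arithmetic with the
set of squares, whose characteristic sequence is morphic, is undecidable
\cite{Putnam}. That result rules out one particular logic. The theorems above
show that \emph{no} decidable logic for substitution shifts can express
mixing or weak mixing. We show in addition that, for one fixed substitution
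shift $X$, reachability between cylinders of $X\times X$ is undecidable
(Theorem~\ref{theoremUniversal}). Thus $X\times X$ is universal in the sense
of \cite{DKB}, although $X$ is not, by the result of \cite{Salo} quoted above.

The proofs rest on the following observation. Our primitive morphism has
eigenvalues $q^2$, $q$ and $1$. The distances between occurrences of the
fourth letter are then sums of terms $3d_jq^{2j}+3e_jq^j+c_j$, where the
triples $(d_j,e_j,c_j)$ range over a finite set. In base $q$, the term of
index $j$ acts at the positions $2j$ and $2j+1$, and also at the position
$j$. This is how step $j$ of a machine acts on a queue, if each step removes
one letter and appends two. The idea that a link between $j$ and $2j$ leads to
undecidability appears in logic in \cite{Robinson}. The simulation of counter
machines by queues is a variant of the classical ones for tag systems
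\cite{Minsky}. The description of mixing properties by sets of distances is
familiar for rank-one subshifts \cite{GaoZiegler}.

We do not settle the decidability of mixing for primitive morphisms, and we
do not know whether four is the least possible number of letters.

The plan is the following. Section~\ref{sectionShifts} contains the
definitions and the known results that we use. In
Section~\ref{sectionLayouts}, we define our family of morphisms and translate
the two mixing properties into arithmetic. In Section~\ref{sectionQueue}, we
prove the two statements on queue automata from which the reductions start.
Weak mixing and the Cartesian square are treated in
Section~\ref{sectionWeak}, and mixing in Section~\ref{sectionMixing}.

\section{Shift spaces and morphisms}\label{sectionShifts}

We follow the notation of \cite{BPR}.

\paragraph{Shift spaces}
Let $A$ be a finite alphabet and let $S$ be the shift on $A^\Z$. A
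\emph{shift space} is a closed set $X\subset A^\Z$ with $S(X)=X$. Its
\emph{language} $\cL(X)$ is the set of factors of its points. It has
\emph{linear complexity} if $\cL(X)$ has $O(n)$ words of length $n$, and it
is \emph{aperiodic} if it has no periodic point. For $a\in A$, we set
$[a]=\{x\in X\mid x_0=a\}$. For $U,V\subset X$, we set
\[
  N(U,V)=\{n\in\Z\mid U\cap S^{-n}V\ne\emptyset\}.
\]
A nonempty shift space $X$ is
\begin{enumerate}
\item[(i)] \emph{irreducible} if for all $u,v\in\cL(X)$ there is a word $w$
  with $uwv\in\cL(X)$;
\item[(ii)] \emph{weakly mixing} if $N(U,V)\cap N(U',V')$ contains a positive
  integer for all nonempty open sets $U,V,U',V'$;
\item[(iii)] \emph{mixing} if $N(U,V)$ contains all large enough integers for
  all nonempty open sets $U,V$.
\end{enumerate}
Condition (iii) means that for all $u,v\in\cL(X)$, the set $uA^nv$ meets
$\cL(X)$ for all large $n$. A continuous \emph{eigenfunction} is a nonzero
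continuous map $\varphi\colon X\to\mathbb C$ with
$\varphi\circ S=\lambda\varphi$ for some $\lambda\in\mathbb C$. If $X$ is
irreducible, invariant continuous functions are constant, and so $|\varphi|$
is constant.

\paragraph{Morphisms}
Let $\sigma\colon A^*\to A^*$ be a morphism. The factors of the words
$\sigma^n(a)$, for $n\ge0$ and $a\in A$, form the language $\cL(\sigma)$. The
\emph{substitution shift} $\XS(\sigma)$ consists of the points of $A^\Z$ whose
factors all lie in $\cL(\sigma)$. The morphism is \emph{primitive} if, for
some $n\ge1$, each word $\sigma^n(a)$ contains all letters. If moreover
$\Card(A)\ge2$, the shift $\XS(\sigma)$ is then minimal.

We use the following recognizability theorem (see \cite{BKM},
\cite{BPRrec}, and \cite[Sections 3 and 8]{BPR}).

\begin{theorem}\label{theoremRec}
Let $\sigma$ be a morphism such that $\XS(\sigma)$ is aperiodic. Every point
of $\XS(\sigma)$ can be written in exactly one way as $S^i\sigma(x)$ with
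$x\in\XS(\sigma)$ and $0\le i<|\sigma(x_0)|$.
\end{theorem}

\paragraph{The arithmetical hierarchy}
A property is $\Pi^0_2$ (resp.\ $\Pi^0_3$) if it is obtained from a decidable
relation by a quantifier prefix $\forall\exists$ (resp.\
$\forall\exists\forall$). Negations of $\Pi^0_3$ properties are called
$\Sigma^0_3$, and recursively enumerable sets are called $\Sigma^0_1$.
Completeness refers to computable many-one reductions. We use two standard
facts \cite[Chapter 14]{Rogers}. The set of machines which halt on infinitely
many inputs is $\Pi^0_2$-complete. Every $\Sigma^0_3$ set has the form
\begin{equation}\label{eqSigma3}
  \{e\mid\text{for some $c$, there are infinitely many $n$ with }R(e,c,n)\}
\end{equation}
for a decidable relation $R$.

\begin{proposition}\label{propositionUpper}
As properties of $\sigma$, weak mixing of $\XS(\sigma)$ is $\Pi^0_2$ and
mixing of $\XS(\sigma)$ is $\Pi^0_3$.
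\end{proposition}
\begin{proof}
In (ii) and (iii) it is enough to consider cylinders. Given $\sigma$ and a
word, one can decide whether the word is in $\cL(\XS(\sigma))$
\cite[Section 3]{BPR}. Hence one can decide whether a cylinder is empty, and
whether $n\in N(U,V)$ for two cylinders $U,V$.
\end{proof}

\section{Layouts}\label{sectionLayouts}

From now on $A=\{a,b_1,b_2,b_3\}$, and $q$ denotes an integer such that
$q\ge5$ and $q\equiv1\bmod4$.

\paragraph{The primitive part}
The matrix
\[
  M=I+\frac{q^2-1}{4}\begin{bmatrix}1&1&1\\1&1&1\\2&2&2\end{bmatrix}
     +\frac{q-1}{4}\begin{bmatrix}-1&-1&1\\3&3&-3\\-2&-2&2\end{bmatrix}
\]
has integer entries, all at least $3$. The row vectors $(1,1,1)$, $(1,1,-1)$
and $(2,0,-1)$ are left eigenvectors of $M$, for the eigenvalues $q^2$, $q$
and $1$ respectively. Let $\tau$ be the primitive morphism defined by
\[
  \tau(b_i)=b_1^{M_{i,1}}b_2^{M_{i,2}}b_3^{M_{i,3}}.
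\]

For a triple $y=(d,e,c)\in\Z^3$, we call $d$ the \emph{digit} and $(e,c)$ the
\emph{label} of $y$. For $k\ge0$, we set
\[
  \val{y}_k=3dq^{2k}+3eq^k+c.
\]
The triple $y$ is \emph{admissible} if $d\ge3|e|+2|c|$. In this case we can
define the word
\[
  u(y)=b_1^{d+3e+2c}\,b_2^{d+3e}\,b_3^{d-3e-c}.
\]
Its vector of letter counts is $d(1,1,1)+3e(1,1,-1)+c(2,0,-1)$. Therefore
\begin{equation}\label{eqLength}
  |\tau^k(u(y))|=\val{y}_k\qquad(k\ge0).
\end{equation}

\paragraph{The fourth letter}
Let $\Delta\ge1$ be an integer, and set
\[
  \eta=(\Delta,0,1-3\Delta),\qquad \eta'=(\Delta q^2,0,1-3\Delta).
\]
Note that $\val{\eta}_0=1$ and $\val{\eta'}_k=\val{\eta}_{k+1}$. A
\emph{layout} (for $q$ and $\Delta$) is a set
$E=\{\xi_1,\ldots,\xi_m\}\subset\Z^3$, with $m\ge2$, such that the triples
\[
  \xi_1,\qquad \xi_{i+1}-\xi_i-\eta\quad(1\le i<m),\qquad \eta'-\xi_m-\eta
\]
are admissible. We associate with it the morphism $\sigma=\sigma_E$ which is
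equal to $\tau$ on $b_1,b_2,b_3$ and such that
\[
  \sigma(a)=u(\xi_1)\,a\,u(\xi_2-\xi_1-\eta)\,a\cdots
  a\,u(\xi_m-\xi_{m-1}-\eta)\,a\,u(\eta'-\xi_m-\eta).
\]
We let $\cF$ denote the family of all these morphisms. By \eqref{eqLength}
and induction on $k$, we have $|\sigma^k(a)|=\val{\eta}_k$. Moreover, in
$\sigma^{k+1}(a)=\sigma^k(\sigma(a))$,
\begin{equation}\label{eqPosition}
  \text{the image of the $i$-th letter $a$ of $\sigma(a)$ begins at position }
  \val{\xi_i}_k.
\end{equation}

\begin{proposition}\label{propositionFamily}
Let $\sigma\in\cF$ and $X=\XS(\sigma)$.
\begin{enumerate}
\item[\rm(i)] Every word of $\cL(\sigma)$ is a factor of $\sigma^k(a)$ for all
  large $k$. One has $\cL(X)=\cL(\sigma)$, and $X$ is irreducible.
\item[\rm(ii)] Every continuous eigenfunction of $X$ is constant.
\item[\rm(iii)] The only minimal subshift of $X$ is $\XS(\tau)$, and $X$ is
  aperiodic.
\item[\rm(iv)] The shift $X$ has linear complexity.
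\end{enumerate}
\end{proposition}
\begin{proof}
(i) Since $\eta'\ne m\eta$, the word $\sigma(a)$ contains some $b_i$. Thus
$\sigma^2(a)$ contains all letters, which gives the first assertion. The word
$\sigma^{k+2}(a)$ contains four disjoint copies of $\sigma^k(a)$. Hence every
word of $\cL(\sigma)$ can be extended on both sides, and any two of them can
be joined.

(ii) Let $\varphi$ be a continuous eigenfunction of $\XS(\tau)$, with
eigenvalue $\lambda$. For each $i$, choose $x\in\XS(\tau)$ with
$x_{-1}x_0x_1=b_i^3$, and set $\ell=|\tau^k(b_i)|$. The points $\tau^k(x)$
and $S^\ell\tau^k(x)$ agree on $[-\ell,\ell)$. It follows that
$\lambda^{|\tau^k(b_i)|}\to1$ as $k\to\infty$. Since
$2|\tau^k(b_1)|-|\tau^k(b_3)|=1$, we get $\lambda=1$. A continuous
eigenfunction of $X$ has constant modulus, so it restricts to an
eigenfunction of $\XS(\tau)$. Thus it is invariant, and hence constant.

(iii) The minimal shift $\XS(\tau)$ has more than one point and no eigenvalue
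other than $1$, so it is infinite. Every long enough word of $\cL(\sigma)$
contains the image of a letter by $\sigma^{k+2}$, and therefore contains
$\tau^k(b_1)$. Thus every nonempty subshift of $X$ contains $\XS(\tau)$.

(iv) The images by $\sigma^k$ of the four letters have length
$\Theta(q^{2k})$. Take the least $k$ for which they all have length at least
$n$. Every word of length $n$ in $\cL(X)$ is a factor of one of the sixteen
words $\sigma^k(w)$ with $|w|=2$, and these have length $O(n)$.
\end{proof}

\paragraph{Distances}
Given a layout $E$ and $k\ge0$, let $D_k$ be the set of all sums
\[
  \sum_{j\ge k}\val{y_j}_j
\]
where the $y_j$ are in $E-E$ and all but finitely many are zero. One has
$D_k=-D_k$ and $D_{k+1}\subset D_k$.

\begin{lemma}\label{lemmaReturn}
Let $\sigma=\sigma_E$. The set $U_k=\sigma^k([a])$ is open in $\XS(\sigma)$,
and $N(U_k,U_k)=D_k$.
\end{lemma}
\begin{proof}
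By Proposition~\ref{propositionFamily}, for $k\ge1$, the shift
$\XS(\sigma^k)$ is equal to $\XS(\sigma)$ and is aperiodic. By
Theorem~\ref{theoremRec}, the compact sets $S^i\sigma^k([b])$, for $b\in A$
and $0\le i<|\sigma^k(b)|$, form a finite partition of $\XS(\sigma)$. This is
also true for $k=0$. Hence $U_k$ is open. Moreover, for $x\in[a]$ and
$n\ge0$, we have $S^n\sigma^k(x)\in U_k$ if and only if
$n=|\sigma^k(x_0\cdots x_{i-1})|$ for some $i\ge0$ with $x_i=a$.

By Proposition~\ref{propositionFamily}(i), the elements of $N(U_k,U_k)$ are
therefore obtained as follows. Take two occurrences of $a$ in some word
$\sigma^{K-k}(a)$, and subtract the positions at which their images begin in
$\sigma^K(a)$. The letters $b_i$ never produce an $a$. So, by
\eqref{eqPosition}, these positions are exactly the sums
$\sum_{j=k}^{K-1}\val{y_j}_j$ with all $y_j\in E$.
\end{proof}

The following criterion is analogous to those given for rank-one subshifts in
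\cite{GaoZiegler}.

\begin{proposition}\label{propositionCriterion}
Let $E$ be a layout.
\begin{enumerate}
\item[\rm(i)] $\XS(\sigma_E)$ is mixing if and only if $D_k$ is cofinite in
  $\Z$ for every $k$.
\item[\rm(ii)] $\XS(\sigma_E)$ is weakly mixing if and only if $1\in D_k-D_k$
  for every $k$.
\end{enumerate}
\end{proposition}
\begin{proof}
The conditions are necessary, because $N(U_k,U_k)=D_k$ and
$N(U_k,S^{-1}U_k)=D_k-1$.

Conversely, by Proposition~\ref{propositionFamily}(i), every nonempty open set
contains a shift of $U_k$ for all large $k$. Thus, for nonempty open sets $U$
and $V$, the set $N(U,V)$ contains a translate of $D_k$ for all large $k$.
This proves~(i).

Assume that each $D_k$ contains two consecutive integers. If $J$ is a finite
interval contained in $D_k$, then $J+D_K\subset D_k$ for $K$ large enough, so
$D_k$ contains a longer interval. Being symmetric, $D_k$ contains arbitrarily
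long intervals of positive integers. Hence any two translates of $D_k$ have a
common positive element. This proves~(ii).
\end{proof}

\begin{example}
Let $q=5$, $\Delta=1$ and $E=\{(0,0,0),(24,0,0)\}$. Then $\sigma_E$ is
\[
  a\mapsto ab_1^{27}b_2^{23}b_3^{21}a,\quad
  b_1\mapsto b_1^6b_2^5b_3^7,\quad
  b_2\mapsto b_1^9b_2^{10}b_3^3,\quad
  b_3\mapsto b_1^{10}b_2^{10}b_3^{15}.
\]
All elements of $D_0$ are multiples of $72$. Thus $\XS(\sigma_E)$ is not
weakly mixing, although its continuous eigenfunctions are constant.
\end{example}

\section{Queue automata}\label{sectionQueue}

A \emph{queue automaton} has a finite alphabet $\Gamma$, a finite set of
states and a finite set of transitions. We write a transition $t$ as
\[
  s(t)\tr{r(t)}{w_0(t)w_1(t)}s'(t),
\]
where $s(t),s'(t)$ are states and $r(t),w_0(t),w_1(t)$ are letters. There is a
\emph{final state} $f$, from which no transition starts.

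A \emph{configuration} is a pair formed of a state and a nonempty word, called
the \emph{queue}. For every $u\in\Gamma^*$, the transition $t$ leads from
$(s(t),r(t)u)$ to $(s'(t),uw_0(t)w_1(t))$. A \emph{computation} is a finite
sequence of such steps, and it is \emph{successful} if it ends in the state
$f$. The automaton need not be deterministic.

Consider a computation which starts with a queue of length $k\ge1$. Number its
steps $k,k+1,\ldots,K-1$. Number also the letters of the initial queue from
$k$ to $2k-1$, and the letters written afterwards from $2k$ on. Then step $j$
reads the letter number $j$ and writes the letters number $2j$ and $2j+1$. The
final queue consists of the letters number $K$ to $2K-1$. Consequently, a
sequence of transitions $(t_j)_{k\le j<K}$ comes from such a computation if
and only if
\begin{align}
  s'(t_j)&=s(t_{j+1}) &&\text{for } k\le j<K-1,\label{eqR1}\\
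  w_i(t_j)&=r(t_{2j+i}) &&\text{for } j\ge k,\ i\in\{0,1\},\ 2j+i<K.\label{eqR2}
\end{align}
The letters of the initial queue which are not read, if any, can be chosen
freely. We call such a sequence a \emph{run} on $[k,K)$. It is
\emph{successful} if $s'(t_{K-1})=f$.

\paragraph{Counter machines}
A counter machine $\cM$ has finitely many counters and finitely many
instructions. An instruction is of one of three kinds: increment counter $i$
and go to $p'$; go to $p'$ if counter $i$ is zero, and otherwise decrement it
and go to $p''$; halt. The input is the initial value of counter $1$. These
machines compute all partial recursive functions, effectively \cite{Minsky}.

We associate with $\cM$ a queue automaton $\cQ(\cM)$. Its alphabet consists of
the instructions, a letter $\gamma_i$ for each counter $i$, a separator $\$$
and a \emph{blank} $\#$. When we indicate an output of length less than $2$,
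it is understood to be completed on the right by blanks. The states other
than $f$ are $\st{next}$, $\st{copy}$, $\st{zero}_i$ and $\st{dec}_i$. Each of
them carries a loop $\#\mid\#\#$. There is a loop $\gamma_j\mid\gamma_j$ on
$\st{copy}$ for every $j$, and on $\st{zero}_i$ and $\st{dec}_i$ for every
$j\ne i$. The remaining transitions are
\[
  \st{dec}_i\tr{\gamma_i}{\varepsilon}\st{copy},\qquad
  \st{copy}\tr{\$}{\$}\st{next},\qquad
  \st{zero}_i\tr{\$}{\$}\st{next},
\]
the transition $\st{next}\tr{p}{p'\gamma_i}\st{copy}$ for each instruction $p$
of the first kind, and the transitions $\st{next}\tr{p}{p'}\st{zero}_i$ and
$\st{next}\tr{p}{p''}\st{dec}_i$ for each instruction $p$ of the second kind.

A \emph{block} is a word $pu\$$, where $p$ is an instruction and $u$ is a word
on the letters $\gamma_i$. It represents the configuration of $\cM$ with
current instruction $p$ and with $|u|_{\gamma_i}$ in counter $i$. Let us
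disregard the blanks and the steps which read them. Then the definition gives
the following property.
\begin{itemize}
\item[$(*)$] Between two consecutive visits to $\st{next}$, the automaton
  reads a block and writes a block. The second is determined by the first and
  represents the next configuration of $\cM$. Every block whose instruction
  is not a halt can be read in this way.
\end{itemize}

Our first statement will be used for weak mixing.

\begin{proposition}\label{propositionHalting}
From a counter machine $\cM$ one can compute a queue automaton with a state
$\iota\ne f$ having the following properties. No transition ends in $\iota$,
and exactly one transition $t_*$ starts from $\iota$. For every $k\ge1$,
\begin{enumerate}
\item[\rm(i)] if $\cM$ halts on input $k-1$, there is a successful computation
  from $(\iota,\#^k)$ whose final queue is blank;
\item[\rm(ii)] if, for some word $w$ of length $k$, there is a successful
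  computation from $(\iota,w)$ whose final queue is blank, then $\cM$ halts on
  input $k-1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $p_0$ be the initial instruction. We add to $\cQ(\cM)$ three states
$\iota$, $\st{count}$, $\st{erase}$ and the transitions
\begin{gather*}
  \iota\tr{\#}{\$}\st{count},\qquad
  \st{count}\tr{\#}{\gamma_1}\st{count},\qquad
  \st{count}\tr{\$}{\$p_0}\st{copy},\\
  \st{next}\tr{p}{\varepsilon}\st{erase},\qquad
  \st{erase}\tr{\gamma}{\varepsilon}\st{erase},\qquad
  \st{erase}\tr{\$}{\varepsilon}f,
\end{gather*}
where $p$ is any halt instruction and $\gamma$ is $\#$ or some $\gamma_i$.

From $(\iota,\#^k)$, the automaton is forced to reach
$(\st{next},p_0\gamma_1^{k-1}\$)$, up to blanks. By $(*)$, it can then reach
$f$ if and only if $\cM$ halts on $k-1$, and in this case the final queue is
blank.

It remains to see that $w=\#^k$ in (ii). The first step adds a separator, the
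last step removes one, and the other steps do not change their number. Thus
$w$ contains no separator. Since $\iota$ and $\st{count}$ read only blanks and
separators, $w$ is blank.
\end{proof}

A queue automaton is \emph{unbounded} if some configuration is the starting
point of arbitrarily long successful computations. Otherwise it is
\emph{bounded}. There are finitely many configurations with a queue of given
length. Hence the automaton is unbounded if and only if, for some $k\ge1$, it
has successful runs on $[k,K)$ for infinitely many $K$. By truncating the
runs, this then holds for all larger $k$.

\begin{proposition}\label{propositionBounded}
Boundedness of queue automata is $\Pi^0_3$-hard.
\end{proposition}
\begin{proof}
Consider a set of the form \eqref{eqSigma3}. Given $e$, we build a counter
machine $\cM$ without halt instruction. It has two counters $c,n$, some work
counters, and a distinguished instruction $p_0$. Starting from $p_0$, it clears
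the work counters, replaces $n$ by the least $n'>n$ such that $R(e,c,n')$, and
only then returns to $p_0$, with the same value of $c$. If there is no such
$n'$, it searches forever. Thus $e$ is in the set \eqref{eqSigma3} if and only
if $\cM$ has a configuration from which it visits $p_0$ infinitely often.

We add to $\cQ(\cM)$ the transition $\st{next}\tr{p_0}{\varepsilon}f$. If $\cM$
has a configuration as above, the automaton is unbounded by $(*)$.

Conversely, assume that some configuration starts arbitrarily long successful
computations. Before the last step of such a computation, the queue is never
entirely blank, since it would remain so. From a queue of length $j$, a
non-blank letter is therefore read within $j$ steps. Hence the computations
remain arbitrarily long when we disregard blanks, which we now do.

A successful computation with more than one step reads a separator. The first
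separator read belongs to the initial queue, because a separator is written
only when one is read. So there are finitely many possibilities for the
configuration reached just after this step, and one of them starts arbitrarily
long successful computations. It has the form $(\st{next},B_1\cdots B_m)$,
where each $B_i$ ends with its only separator.

By $(*)$, the subsequent configurations with state $\st{next}$ are uniquely
determined. The words $B_i$ are blocks, and they are replaced by their
successors in cyclic order. A successful computation follows this sequence of
configurations and leaves it when the queue begins with $p_0$. This must be
possible infinitely often. Thus one of the $B_i$ represents a configuration
from which $\cM$ visits $p_0$ infinitely often.
\end{proof}

In the next two sections, we build a layout from a queue automaton. The
integer $q$ is chosen last. The words `for $q$ large' mean that $q$ exceeds a
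bound computable from the automaton. The constants implied by $O(\cdot)$
depend only on the automaton and are computable from it.

\section{Weakly mixing substitution shifts}\label{sectionWeak}

\begin{theorem}\label{theoremWeak}
It is undecidable whether the shift $\XS(\sigma)$ generated by a morphism
$\sigma$ is weakly mixing. This problem is $\Pi^0_2$-complete, even for
$\sigma\in\cF$.
\end{theorem}

\paragraph{The layout}
Let $\cM$ be a counter machine, and consider the queue automaton of
Proposition~\ref{propositionHalting}. We give the numerical value $0$ to
$\iota$, $f$ and $\#$. We identify the other states and letters with powers of
$10$. We also choose a power $\nu(t)$ of $10$ for each transition $t$, and one
more power $\omega$. All these powers are taken distinct, and we call them the
\emph{codes}. A linear combination of the codes with integer coefficients in
$[-9,9]$ is zero only if all its coefficients are zero.

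The construction depends on a triple $\mu$. We take $\mu=(0,0,1)$ for
Theorem~\ref{theoremWeak}, and $\mu=(0,\omega,0)$ at the end of the section.
For each transition $t$, set
\[
  g_t=(\nu(t)q,0,0),\qquad
  v_t=\bigl(s'(t)q^2-s(t)-w_0(t)-w_1(t)q,\ r(t),\ 0\bigr)+\mu_t,
\]
where $\mu_{t_*}=\mu$ and $\mu_t=0$ for $t\ne t_*$. Let
\[
  E=(q^2,0,0)+\bigl(\{0\}\cup\{g_t\}_t\cup\{2g_t+v_t\}_t\bigr),
\]
and let $\Delta$ be the largest state plus $2$.

The digits of the elements of $E$ are polynomials of degree $2$ in $q$, with
leading coefficient in $[1,\Delta-1]$. Their coefficients of $q$ are $0$, the
$\nu(t)$ and the $2\nu(t)-w_1(t)$, and these are pairwise distinct. For $q$
large, the digits therefore lie in $[q^2/2,(\Delta-1/2)q^2]$ and differ
pairwise by at least $q/2$. The labels do not depend on $q$. Thus $E$ is a
layout for $q$ large.

\begin{lemma}\label{lemmaForward}
Let $\ell\ge1$. If $\cM$ halts on input $\ell-1$, there is an integer $n\ge1$
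such that $n$ and $n+\val{\mu}_\ell$ are in $D_\ell$.
\end{lemma}
\begin{proof}
Let $(t_j)_{\ell\le j<K}$ be the run given by
Proposition~\ref{propositionHalting}(i). Since $g_t$ and $g_t+v_t$ are in
$E-E$, the set $D_\ell$ contains $n=\sum_j\val{g_{t_j}}_j$ and
$n+\sum_j\val{v_{t_j}}_j$. In the last sum, the terms coming from the states
cancel by \eqref{eqR1}, since $\iota$ and $f$ have value $0$. If the letter
number $h$ is $\gamma$, it contributes $-3\gamma q^h$ when it is written and
$3\gamma q^h$ when it is read. A letter which is only read, or only written, is
blank and has value $0$. Finally $t_*$ is used only at step $\ell$. So the sum
is $\val{\mu}_\ell$.
\end{proof}

For the converse, consider an element $\sum_j\val{y_j}_j$ of $D_k-D_k$. Here
$y_j\in E+E-E-E$, and $y_j=0$ for $j<k$ and for $j$ large. For each $j$ with
$y_j\ne0$, we choose four elements of $E$ which give $y_j$ and we collect the
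terms formally. We obtain
\[
  y_j=\sum_t(\alpha_{j,t}\,g_t+\beta_{j,t}\,v_t),\qquad
  \sum_t\bigl(|\alpha_{j,t}-2\beta_{j,t}|+|\beta_{j,t}|\bigr)\le4.
\]
When $y_j=0$, we take all these coefficients to be zero. Then
\begin{equation}\label{eqPoly}
  \sum_j\val{y_j}_j=3P(q)+\sum_j\beta_{j,t_*}\val{\mu}_j,
\end{equation}
where $P$ is the polynomial
\begin{multline*}
  P(Y)=\sum_{j,t}\alpha_{j,t}\,\nu(t)Y^{2j+1}\\
  +\sum_{j,t}\beta_{j,t}\bigl(s'(t)Y^{2j+2}-s(t)Y^{2j}
  -w_0(t)Y^{2j}-w_1(t)Y^{2j+1}+r(t)Y^j\bigr).
\end{multline*}
Each coefficient of $P$ is a combination of the codes other than $\omega$,
with integer coefficients in $[-8,8]$. Let $C$ be eight times the sum of all
codes. We take $q>2C$. Then every nonzero integer polynomial $P'$ with
coefficients in $[-C,C]$ satisfies
\begin{equation}\label{eqDegree}
  |P'(q)|\ge\tfrac12\,q^{\deg P'}.
\end{equation}

\begin{lemma}\label{lemmaBackward}
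Assume that $\ell\ge1$ is the largest index such that
$\beta_{\ell,t_*}\ne0$, and that $P$ has no term of degree at least $2\ell$.
Then $\cM$ halts on input $\ell-1$.
\end{lemma}
\begin{proof}
In each degree at least $2\ell$, the coefficient of every code vanishes. Let
$j\ge\ell$. The codes $\nu(t)$ in degree $2j+1$ give $\alpha_{j,t}=0$ for all
$t$. Hence $3\sum_t|\beta_{j,t}|\le4$. So there are a transition $t_j$ and
$\delta_j\in\{-1,0,1\}$ such that $\beta_{j,t_j}=\delta_j$ and $\beta_{j,t}=0$
for $t\ne t_j$. We have $t_\ell=t_*$ and $\delta_\ell\ne0$. The states in
degree $2j+2$ and the letters in degree $2j+i$ give
\begin{equation}\label{eqSigned}
  \delta_j\,s'(t_j)=\delta_{j+1}\,s(t_{j+1}),\qquad
  \delta_j\,w_i(t_j)=\delta_{2j+i}\,r(t_{2j+i})
\end{equation}
for $j\ge\ell$ and $i\in\{0,1\}$.

If $\delta_j\ne0$ and $t_j$ does not end in $f$, then $s'(t_j)>0$, and the
first equation gives $\delta_{j+1}=\delta_j$ and $s(t_{j+1})=s'(t_j)$. Since
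almost all $\delta_j$ are zero, there is $K>\ell$ such that
$\delta_\ell=\cdots=\delta_{K-1}$ and $t_\ell,\ldots,t_{K-1}$ is a path from
$\iota$ to $f$.

We claim that $\delta_j=0$ for $j\ge K$. Otherwise, take the least $j\ge K$
with $\delta_j\ne0$. By the first equation, $s(t_j)$ has value $0$. Then
$t_j=t_*$, which contradicts the choice of $\ell$.

The second equation in \eqref{eqSigned} now shows that \eqref{eqR2} holds, and
that $w_i(t_j)$ is blank when $\ell\le j<K\le 2j+i$. We choose blanks for the
letters of the initial queue which are not read. We obtain a successful
computation which starts in $\iota$ with a queue of length $\ell$ and ends with
a blank queue. Proposition~\ref{propositionHalting}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoremWeak}]
We take $\mu=(0,0,1)$ and show that $\XS(\sigma_E)$ is weakly mixing if and
only if $\cM$ halts on infinitely many inputs. Together with
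Proposition~\ref{propositionUpper}, this proves the theorem.

If $\cM$ halts on infinitely many inputs, then $1\in D_k-D_k$ for every $k$ by
Lemma~\ref{lemmaForward}. Conversely, let $k\ge1$ and assume that
$1\in D_k-D_k$. Equation~\eqref{eqPoly} reads
\[
  1=3P(q)+\sum_{j\ge k}\beta_{j,t_*}.
\]
The last sum is not zero, so there is a largest $\ell\ge k$ with
$\beta_{\ell,t_*}\ne0$. Then $|P(q)|\le(1+4\ell)/3<q^{2\ell}/2$. By
\eqref{eqDegree}, $P$ has no term of degree at least $2\ell$. By
Lemma~\ref{lemmaBackward}, $\cM$ halts on the input $\ell-1\ge k-1$. We conclude
by Proposition~\ref{propositionCriterion}(ii).
\end{proof}

\paragraph{The Cartesian square}
The other choice of $\mu$ gives an undecidable problem about a single shift.

\begin{theorem}\label{theoremUniversal}
There is a morphism $\sigma\in\cF$ for which the following problem is
$\Sigma^0_1$-complete. Given $m\ge0$, decide whether some positive power of
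$S\times S$ sends a point of $[a]\times[a]$ into $[a]\times S^{-m}[a]$, in
$\XS(\sigma)\times\XS(\sigma)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lemmaReturn}, the question is whether $n$ and $n+m$ are in $D_0$
for some $n\ge1$. This is $\Sigma^0_1$. Take a machine $\cM$ whose halting set
is $\Sigma^0_1$-complete, and $\mu=(0,\omega,0)$. Let $\ell\ge1$ and
$m=3\omega q^\ell$. If $\cM$ halts on $\ell-1$, the answer is positive by
Lemma~\ref{lemmaForward}.

Conversely, assume that $m\in D_0-D_0$. By \eqref{eqPoly}, the polynomial
\[
  P(Y)+\omega\Bigl(\sum_j\beta_{j,t_*}Y^j-Y^\ell\Bigr)
\]
vanishes at $q$. By \eqref{eqDegree}, it is zero. Separating $\omega$ from the
other codes, we get $P=0$ and $\sum_j\beta_{j,t_*}Y^j=Y^\ell$. By
Lemma~\ref{lemmaBackward}, $\cM$ halts on $\ell-1$.
\end{proof}

\section{Mixing substitution shifts}\label{sectionMixing}

We now come to the main result.

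\begin{theorem}\label{theoremMixing}
It is undecidable whether the shift $\XS(\sigma)$ generated by a morphism
$\sigma$ is mixing. This problem is $\Pi^0_3$-complete, even for morphisms
$\sigma\in\cF$ such that $\XS(\sigma)$ is weakly mixing.
\end{theorem}

In Section~\ref{sectionWeak}, computations were encoded by distances which
occur. They will now be encoded by distances which do not occur. We build a
layout $E$ such that almost every digit appears in $E-E$. An integer can then
be expanded from its leading term downwards with much freedom, unless its
successive remainders stay close to a few exceptional values. These values
represent the transitions of a queue automaton.

\paragraph{Targets}
Let $\cQ$ be a queue automaton. We identify its states with distinct
nonnegative multiples of $10$, with $f=0$. Let $\Delta$ be the largest state
plus $10$. Thus $10\le s(t)\le\Delta-10$ for every transition $t$. We identify
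the letters, all of them this time, with distinct positive multiples of
$10\Delta$. Let $L$ be the largest letter. We choose distinct positive
multiples $\nu(t)$ of $5L$, one for each transition.

For a transition $t$ and $\alpha,\beta\in\{-1,1\}$, set
\[
  z(t,\alpha,\beta)=s'(t)q^2+\bigl(\nu(t)-\beta w_1(t)\bigr)q-\alpha w_0(t).
\]
Note that $z(t,\alpha,\beta)\ge q$. The \emph{targets} are $0$ and the integers
$\pm z(t,\alpha,\beta)$. Each of them is within $O(q)$ of a multiple of
$10q^2$. An integer is \emph{ordinary} if its distance to every target is
greater than $\Delta$.

\begin{lemma}\label{lemmaTargets}
For $q$ large, the following holds.
\begin{enumerate}
\item[\rm(i)] The integer $z(t,\alpha,\beta)$ determines $t,\alpha,\beta$, and
  distinct targets differ by at least $10\Delta$.
\item[\rm(ii)] Let $\gamma$ be a letter and $i\in\{0,1\}$. If
  $z(t,\alpha,\beta)+2\gamma q^i$ is at distance less than $10$ from a target,
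  then $\gamma=w_i(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
All the numbers involved are values at $q$ of finitely many integer
polynomials, whose constant terms are multiples of $10\Delta$. For $q$ large,
two such values differ by less than $10\Delta$ only if the polynomials are
equal. The coefficient of $q$ in $z(t,\alpha,\beta)$ is within $L$ of $\nu(t)$,
so it determines $t$. This gives (i).

In (ii), the polynomial $z(t,\alpha,\beta)+2\gamma q^i$ must be a target. Its
coefficient of $q$ is within $3L$ of $\nu(t)$. Hence it is
$z(t,\alpha',\beta')$ with the same $t$. So $2\gamma=(\alpha-\alpha')w_0(t)$ if
$i=0$, and $2\gamma=(\beta-\beta')w_1(t)$ if $i=1$. Since letters are positive,
$\gamma=w_i(t)$.
\end{proof}

\begin{lemma}\label{lemmaLayout}
For $q$ large, there is a layout $E$ with the following properties.
\begin{enumerate}
\item[\rm(i)] Every $(d,e,c)\in E-E$ satisfies $|d|\le\Delta(q^2-1)$ and
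  $|e|,|c|\le2L$.
\item[\rm(ii)] The elements of $E-E$ whose digit is not ordinary are exactly
  $0$, the triples
  \begin{equation}\label{eqSpecial}
    \bigl(z(t,\alpha,\beta)-s(t),\ \delta\,r(t),\ 0\bigr),
    \qquad\alpha,\beta,\delta\in\{-1,1\},
  \end{equation}
  and their opposites.
\item[\rm(iii)] Every ordinary $d$ with $|d|\le(\Delta-1)q^2$ is the digit of
  an element of $E-E$. If moreover $|d|>13L$, then $(d,0,c)\in E-E$ for
  $c=-1,0,1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ be the set of nonzero integers which are not ordinary or have absolute
value at most $13L$. It is symmetric and $\Card(F)=O(1)$. For $q$ large, the
integers in $(\Delta,13L]$ are ordinary. Let $W$ be the set formed of
\begin{itemize}
\item the triples \eqref{eqSpecial};
\item the triples $(d,0,1-3\Delta)$ with $\Delta<d\le13L$;
\item the triples $(d,0,c)$ with $|c|\le1$, $d$ ordinary and
  $13L<d\le(\Delta-1)q^2$.
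\end{itemize}
All of them have their digit in $[1,(\Delta-1)q^2]$ and their label in
$[-L,L]^2$.

We use a random choice. Let $J$ be the set of integers in
$[13L,\Delta(q^2-1)-13L]$. Independently for each $p\in J$, we give $p$ either
no label or one label in $\Z^2\cap[-L,L]^2$, all outcomes being equally likely.
This defines a set $E_0$ of triples with distinct digits. Let $E$ be the set of
$\xi\in E_0$ such that, for every $\xi'\in E_0$,
\[
  \text{if the digit of $\xi'-\xi$ is in $F$, then }\xi'-\xi\in W\cup(-W).
\]

We claim that $W\subset E-E$ with positive probability. Fix $(d,e,c)\in W$.
There are at least $q^2/2$ integers $p$ with $p,p+d\in J$. For each of them,
consider the event that $p$ has label $(0,0)$, that $p+d$ has label $(e,c)$, and
that no other element of $\{p,p+d\}+F$ has a label. When it occurs, both
$(p,0,0)$ and $(p+d,e,c)$ are in $E$.

Each of these events depends on at most $2\Card(F)+2$ elements of $J$, and
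shares an element with $O(1)$ of the other events. Hence there is $\kappa>0$,
depending only on $\cQ$, such that each event has probability at least
$\kappa$, and at least $\kappa q^2$ of them are mutually independent. So
$(d,e,c)\notin E-E$ with probability at most $(1-\kappa)^{\kappa q^2}$. Since
$\Card(W)=O(q^2)$, the claim holds for $q$ large.

Fix an outcome with $W\subset E-E$. Properties (i), (ii) and (iii) hold by
construction. It remains to check that $E$ is a layout. List its elements
$\xi_1,\ldots,\xi_m$ by increasing digits. The triples $\xi_1$ and
$\eta'-\xi_m-\eta$ have digit at least $13L$ and label in $[-L,L]^2$, so they
are admissible. Let $\xi_{i+1}-\xi_i=(d,e,c)$. If $d\le13L$, this triple is in
$W$, and thus $\xi_{i+1}-\xi_i-\eta=(d-\Delta,0,0)$ with $d>\Delta$. If $d>13L$,
then, since $L\ge10\Delta$,
\[
  3|e|+2|c+3\Delta-1|\le10L+6\Delta\le d-\Delta.
\]
In both cases $\xi_{i+1}-\xi_i-\eta$ is admissible.
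\end{proof}

We fix $q$ large and a layout $E$ as in Lemma~\ref{lemmaLayout}. It can be
computed from $\cQ$ by trying all outcomes of the random choice.

\paragraph{Remainders}
A \emph{remainder} of an integer $n$ at \emph{level} $\ell$ is a number
\[
  v=\frac{1}{3q^{2\ell}}\Bigl(n-\sum_{j>\ell}\val{y_j}_j\Bigr),
\]
where the $y_j$ are in $E-E$ and almost all are zero. If we choose one more
triple $y_\ell=(d,e,c)\in E-E$, the remainder at level $\ell-1$ is
$v'=q^2(v-d)-eq^{2-\ell}-cq^{2-2\ell}/3$. Thus, for $q$ large,
\begin{equation}\label{eqStep}
  |v'-q^2(v-d)|\le1\qquad\text{if }\ell\ge3.
\end{equation}
A real number $v$ is \emph{free} if $|v|\le(\Delta-2)q^2+1$ and its distance to
every target is at least $5$.

\begin{lemma}\label{lemmaFree}
Let $k\ge3$ and $\ell\ge k+3\Delta q^{2k}$. If $n$ has a free remainder at level
$\ell$, then $n\in D_k$.
\end{lemma}
\begin{proof}
Let $v$ be free and let $z$ be a target nearest to $v$. Assume that $v\ge z+5$,
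the other case being symmetric. The two largest integers not exceeding
$v+\Delta-2$ are greater than $v+\Delta-4\ge z+\Delta+1$. They are ordinary,
because all targets other than $z$ are at distance at least $5\Delta$ from $v$.
For one of these two integers $d$, we have
\[
  |v-d|\le\Delta-2\quad\text{and}\quad
  \operatorname{dist}(v-d,10\Z)\ge1/2.
\]
Since $|d|\le(\Delta-1)q^2$, there is a triple in $E-E$ with digit $d$. If $v$ is
a remainder at a level at least $3$, we choose this triple. By \eqref{eqStep},
the next remainder $v'$ satisfies $|v'|\le(\Delta-2)q^2+1$ and is at distance at
least $q^2/2-1$ from $10q^2\Z$. Hence it is at distance at least $q^2/3$ from
every target. In particular $v'$ is free, and $|v'|\ge q^2/3$.

We apply this step at the levels $\ell,\ell-1,\ldots,k$. At each level
$j<\ell$, the chosen digit satisfies $|d_j|\ge q^2/3-\Delta>13L$, so we can take
$y_j=(d_j,0,0)$. If $v_k$ is the remainder at level $k$, the integer
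\[
  n-\sum_{j\ge k}\val{y_j}_j=3q^{2k}(v_k-d_k)
\]
has absolute value at most $3\Delta q^{2k}\le\ell-k$. By
Lemma~\ref{lemmaLayout}(iii), each of the $\ell-k$ triples $(d_j,0,0)$ may be
replaced by $(d_j,0,\pm1)$, which changes the sum by $\pm1$. So we can make the
sum equal to $n$.
\end{proof}

\begin{lemma}\label{lemmaBoundedMixing}
If some $D_k$ is not cofinite, then $\cQ$ is unbounded.
\end{lemma}
\begin{proof}
We may assume that $k\ge3$. Set $\ell=k+3\Delta q^{2k}$. Since $D_k$ is
symmetric, there are infinitely many $n\ge15q^{2\ell}$ outside $D_k$. Take one
of them, and let $K>\ell$ be defined by $15q^{2K-2}\le n<15q^{2K}$. It is enough
to construct a successful run on $[\ell,K)$.

By Lemma~\ref{lemmaFree}, no remainder of $n$ at a level at least $\ell$ is
free. In other terms,
\begin{itemize}
\item[$(**)$] if such a remainder has absolute value at most $(\Delta-2)q^2$, it
  is at distance less than $5$ from a target.
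\end{itemize}

We define remainders $v_j$ and targets $z_j=z(t_j,\alpha_j,\beta_j)$ with
$|v_j-z_j|<5$, for $j=K-1,\ldots,\ell$. Take $y_j=0$ for $j\ge K$. Then
$5\le v_{K-1}<5q^2$. The target given by $(**)$ is positive, and it is less than
$5q^2+5$. So it has the required form, with $s'(t_{K-1})=0=f$.

When $z_j$ is defined, we take $y_j=(z_j-s(t_j),r(t_j),0)$. By \eqref{eqStep},
\[
  |v_{j-1}-s(t_j)q^2|\le5q^2+1.
\]
Recall that $10\le s(t_j)\le\Delta-10$. If $j>\ell$, we can thus apply $(**)$ to
$v_{j-1}$, and the target $z_{j-1}$ that we obtain is positive. Since states are
multiples of $10$, we have $s'(t_{j-1})=s(t_j)$. This proves \eqref{eqR1}.

To prove \eqref{eqR2}, let $j\ge\ell$ and $h=2j+i<K$ with $i\in\{0,1\}$. Replace
$y_h$ by $(z_h-s(t_h),-r(t_h),0)$, which is also in $E-E$, and keep the other
triples. Since $h>j$, we obtain another remainder of $n$ at level $j$, namely
\[
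  v_j+2r(t_h)q^{h-2j}=v_j+2r(t_h)q^i.
\]
It is equal to $s'(t_j)q^2+O(q)$, so $(**)$ applies to it. Hence
$z_j+2r(t_h)q^i$ is at distance less than $10$ from a target. By
Lemma~\ref{lemmaTargets}(ii), $r(t_h)=w_i(t_j)$.
\end{proof}

\begin{lemma}\label{lemmaUnbounded}
Let $k\ge3$. If $\cQ$ has a successful run on $[k,K)$, there is an integer
$n\ge q^{2K-2}$ which is not in $D_k$.
\end{lemma}
\begin{proof}
Let $(t_j)_{k\le j<K}$ be the run. We consider sequences of signs
$\delta=(\delta_j)_{j\ge k}$ such that $\delta_j=1$ for $j\ge K$. For
$k\le j<K$, set
\[
  z_j(\delta)=z(t_j,\delta_{2j},\delta_{2j+1}),\qquad
  y_j(\delta)=\bigl(z_j(\delta)-s(t_j),\ \delta_j\,r(t_j),\ 0\bigr).
\]
Let $\mathbf1$ be the sequence with all signs equal to $1$, and let
\[
  n=1+3s(t_k)q^{2k}+\sum_{j=k}^{K-1}\val{y_j(\mathbf1)}_j.
\]
Note that $n\equiv1\bmod3$. For $k\le\ell<K$, let $v_\ell(\delta)$ be the
remainder of $n$ at level $\ell$ defined by the triples $y_j(\delta)$ with
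$\ell<j<K$. We claim that
\begin{equation}\label{eqTrapped}
  v_\ell(\delta)=z_\ell(\delta)+O(1/q),
\end{equation}
uniformly in $k$, $K$, $\ell$, the run and $\delta$.

Assume first that $\delta=\mathbf1$, and write $z_j=z_j(\mathbf1)$. Using
\eqref{eqR1}, we have
\[
  v_\ell(\mathbf1)=z_\ell
  +\sum_{j=k}^{\ell-1}\bigl(z_j-s'(t_j)q^2\bigr)q^{2j-2\ell}
  +\sum_{j=k}^{\ell}r(t_j)q^{j-2\ell}+\frac{1}{3q^{2\ell}}.
\]
Since $z_j-s'(t_j)q^2=O(q)$, this gives \eqref{eqTrapped}.

Both $v_\ell(\delta)$ and $z_\ell(\delta)$ are affine in $\delta$, so we can
examine the signs separately. Let $k\le h<K$, write $h=2j+i$ with
$i\in\{0,1\}$, and change $\delta_h$ from $1$ to $-1$. This decreases
$\val{y_h(\delta)}_h$ by $6r(t_h)q^h$. If $j\ge k$, it also increases
$z_j(\delta)$ by $2w_i(t_j)q^i$, which is $2r(t_h)q^i$ by \eqref{eqR2}. It then
increases $\val{y_j(\delta)}_j$ by $6r(t_h)q^h$. There are three cases.

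Case 1. $j>\ell$. The two changes cancel, and neither $v_\ell(\delta)$ nor
$z_\ell(\delta)$ is modified.

Case 2. $j=\ell$. Both $v_\ell(\delta)$ and $z_\ell(\delta)$ increase by
$2r(t_h)q^i$.

Case 3. $j<\ell$. Then $z_\ell(\delta)$ is not modified, and $v_\ell(\delta)$
changes by at most $2Lq^{h-2\ell}$. The sum of these bounds over all $h<2\ell$
is $O(1/q)$.

This proves \eqref{eqTrapped}. For $\ell=K-1$, it gives
$n/(3q^{2K-2})=z_{K-1}+O(1/q)$. We have $z_{K-1}\ge q$, and $z_{K-1}=O(q)$
because the run ends in $f=0$. Therefore $n\ge q^{2K-2}$ and
\begin{equation}\label{eqTop}
  \frac{n}{3q^{2\ell}}=O(1/q)\qquad\text{for }\ell\ge K.
\end{equation}

Suppose now that $n=\sum_{j\ge k}\val{y_j}_j$ with $y_j\in E-E$, almost all
zero. For $\ell\ge k$, let $d_\ell$ be the digit of $y_\ell$, and let $v_\ell$ be
the remainder at level $\ell$ defined by $(y_j)_{j>\ell}$. Then
$3q^{2\ell}v_\ell=\sum_{j=k}^\ell\val{y_j}_j$. By Lemma~\ref{lemmaLayout}(i),
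\[
  |v_\ell-d_\ell|\le\Delta(q^2-1)\sum_{j<\ell}q^{2j-2\ell}+O(1/q)
  \le\Delta+O(1/q).
\]
So if $v_\ell=z+O(1/q)$ for a target $z$, then $|d_\ell-z|\le\Delta$, because
$d_\ell-z$ is an integer and $q$ is large. By Lemma~\ref{lemmaLayout}(ii) and
Lemma~\ref{lemmaTargets}(i), this forces $y_\ell=0$ if $z=0$, and
$y_\ell=(z-s(t),\pm r(t),0)$ if $z=z(t,\alpha,\beta)$.

We apply this remark by downward induction on $\ell$. By \eqref{eqTop}, we get
$y_\ell=0$ for all $\ell\ge K$. Next, let $k\le\ell<K$, and assume that signs
$\delta_j$ have been found for $j>\ell$ such that $y_j=y_j(\delta)$ for
$\ell<j<K$. These signs determine $v_\ell(\delta)$ and $z_\ell(\delta)$, and we
have $v_\ell=v_\ell(\delta)$. By \eqref{eqTrapped}, $y_\ell=y_\ell(\delta)$ for a
suitable sign $\delta_\ell$.

Thus all the $y_j$ have third coordinate $0$. Then $n$ is a multiple of $3$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoremMixing}]
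From a queue automaton $\cQ$, we have computed a morphism $\sigma_E\in\cF$. By
Lemmas~\ref{lemmaBoundedMixing} and~\ref{lemmaUnbounded}, all the sets $D_k$
are cofinite if and only if $\cQ$ is bounded. By
Proposition~\ref{propositionCriterion}(i), $\XS(\sigma_E)$ is mixing if and only
if $\cQ$ is bounded. The completeness follows from
Propositions~\ref{propositionBounded} and~\ref{propositionUpper}.

Finally, by Lemma~\ref{lemmaLayout}(iii), the set $E-E$ contains two triples
$(d,0,0)$ and $(d,0,1)$. So $1\in D_k-D_k$ for every $k$, and $\XS(\sigma_E)$ is
weakly mixing whatever $\cQ$ is.
\end{proof}

\begin{example}
Let $\cQ$ have two states $s,f$ and the single transition $s\tr{\#}{\#\#}f$. It
is bounded, and we obtain a mixing shift. If we add a loop $\#\mid\#\#$ on $s$,
it becomes unbounded, and we obtain a shift which is weakly mixing but not
mixing.
\end{example}

Since the problem lies at the third level of the hierarchy, even the knowledge
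that a substitution shift is mixing does not make this property effective.

\begin{corollary}
No algorithm, given $\sigma\in\cF$ with $\XS(\sigma)$ mixing and two words
$u,v\in\cL(\XS(\sigma))$, computes an integer $N$ such that $uA^nv$ meets
$\cL(\XS(\sigma))$ for all $n\ge N$.
\end{corollary}
\begin{proof}
Assume that there is such an algorithm, and let $\sigma\in\cF$. Then
$\XS(\sigma)$ is mixing if and only if, for all $u,v\in\cL(\XS(\sigma))$, the
algorithm halts and its output has the stated property. This condition is
$\Pi^0_2$, which contradicts Theorem~\ref{theoremMixing}.
\end{proof}

\end{document}
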